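# A direct proof of the adjunction theorem for Davydov–Yetter cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faitg, Gainutdinov and Schweigert proved that the Davydov–Yetter cohomology of a monoidal functor $F$ with a right adjoint, defined on a finite rigid category, is the cohomology of the identity functor with a suitable coefficient. We give a short proof from the definitions. The isomorphism is "apply $F$, then compose with the counit". The same pair of identities constructs the coefficient and shows that this map commutes with the differential. The proof uses no coends, monads or resolutions, and it removes the finiteness, abelianness and exactness hypotheses.

## 1. Introduction

### Known results

Let $F:\mathcal C\to\mathcal D$ be a linear monoidal functor. Its Davydov–Yetter (DY) cohomology [CY, D] controls the deformations of its monoidal structure. Gainutdinov, Haferkamp and Schweigert [GHS] introduced coefficients in the centralizer $\mathcal Z(F)$. They also expressed the cohomology of the fiber functor of a finite-dimensional Hopf algebra as that of the identity functor with a coefficient. The general result is the main theorem of [FGS].

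> **Adjunction theorem** [FGS, Theorems 1 and 3.5]. Let $\mathcal C,\mathcal D$ be abelian monoidal categories, linear over a field. Assume that $\mathcal C$ is finite and rigid and that $\otimes_{\mathcal D}$ is right exact in each variable. Let $F:\mathcal C\to\mathcal D$ be a linear monoidal functor with a right adjoint $R$. Then $R$ lifts to a right adjoint $\widetilde R$ of the induced functor $\widetilde F:\mathcal Z(\mathcal C)\to\mathcal Z(F)$, and
> $$H^\bullet_{\rm DY}(F;\widetilde F\mathsf V,\mathsf W)\cong H^\bullet_{\rm DY}(\mathrm{Id}_{\mathcal C};\mathsf V,\widetilde R\mathsf W)$$
> for all $\mathsf V\in\mathcal Z(\mathcal C)$ and $\mathsf W\in\mathcal Z(F)$. In particular, $H^\bullet_{\rm DY}(F)\cong H^\bullet_{\rm DY}(\mathrm{Id}_{\mathcal C};\mathbf 1,\widetilde R\mathbf 1)$.

The proof in [FGS] has five stages:

1. Show that the coends $Z_F(W)=\int^X F(X^\vee)\otimes W\otimes FX$ exist.
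2. Identify $\mathcal Z(F)$ with the category of modules over the monad $Z_F$.
3. Identify the DY complex with a bar complex computing relative Ext groups.
4. Construct an isomorphism $Z_FF\cong FZ_{\mathrm{Id}}$ compatible with the monad structures.
5. Lift the adjunction along the monads and compare the two bar resolutions.

To my knowledge this is the only existing proof of the general theorem. The 2026 sequel [FGSW] applies the same machinery to module categories.

### What is new

I give a proof that uses none of these five stages. Its only inputs are the universal property of the counit and the elementary properties of duals. It yields an explicit isomorphism of complexes for any rigid $\mathcal C$ and any $\mathcal D$, over any commutative ring. The right adjoint need only be defined at the single object $W$.

Section 2 contains the definitions and the statement, and Section 3 contains the whole proof. Section 4 is not needed for the theorem. It shows that the method also replaces the long computation in [FGS] of the coefficient for the tensor product functor, and that rigidity cannot simply be omitted.

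### Credit for the ingredients

Step 1 below is a form of the classical projection formula. Shimizu [S] and Flake, Laugwitz and Posur [FLP] lift adjoints to centers by first making them into bimodule functors; we do not need that structure. That applying $F$ gives a map of DY complexes with trivial coefficients is well known [DE, §2.1]. The invertibility argument in Step 2 is standard [DPS]. A bijection between the two cochain spaces appears at the end of [FGS, §3.3] as a composite of four isomorphisms. There, its compatibility with the differentials comes from stages 1–5.

The simplification is to write this bijection without duals, and to define the half-braiding of the coefficient by the same bijection.

## 2. Definitions and statement

Let $k$ be a commutative ring. Let $\mathcal C,\mathcal D$ be $k$-linear monoidal categories with bilinear tensor products. Let $F:\mathcal C\to\mathcal D$ be a $k$-linear monoidal functor, with structure isomorphism
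$$\theta_{X,Y}:FX\otimes FY\to F(X\otimes Y).$$
As in [FGS], and only to shorten formulas, we take the categories to be strict, with $F\mathbf 1=\mathbf 1$ and $\theta_{X,\mathbf 1}=\theta_{\mathbf 1,X}=\mathrm{id}$. We do not assume that $F$ is strict. Identity morphisms are written $1$, and juxtaposition of morphisms is composition.

A category is *rigid* if every object has left and right duals. The left dual comes with morphisms $\mathrm{ev}:X^\vee\otimes X\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to X\otimes X^\vee$.

**Crossings.** An *$F$-crossing from $V$ to $W$ over $X$* is a morphism $a:V\otimes FX\to FX\otimes W$. If $b$ is an $F$-crossing from $W$ to $W'$ over $Y$, put
$$a*b=(\theta_{X,Y}\otimes 1)(1\otimes b)(a\otimes 1)(1\otimes\theta_{X,Y}^{-1}).$$
This is an $F$-crossing from $V$ to $W'$ over $X\otimes Y$. For the identity functor we speak of *crossings in $\mathcal C$*, and then $a*b=(1\otimes b)(a\otimes 1)$.

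**The centralizer.** A *half-braiding* on $W\in\mathcal D$ is a natural isomorphism $\rho_X:W\otimes FX\to FX\otimes W$ with $\rho_{X\otimes Y}=\rho_X*\rho_Y$. Since $\rho_{\mathbf 1}$ is an invertible idempotent, $\rho_{\mathbf 1}=1$.

The pairs $\mathsf W=(W,\rho)$ are the objects of $\mathcal Z(F)$. A morphism $(V,\sigma)\to(W,\rho)$ is a morphism $g:V\to W$ with $(1\otimes g)\sigma_X=\rho_X(g\otimes 1)$ for all $X$. The Drinfeld center is $\mathcal Z(\mathcal C)=\mathcal Z(\mathrm{Id}_{\mathcal C})$.

**The DY complex.** Let $\mathsf V=(V,\sigma)$ and $\mathsf W=(W,\rho)$ be in $\mathcal Z(F)$. An element of $C^n_{\rm DY}(F;\mathsf V,\mathsf W)$ is a natural family $f_{X_1,\dots,X_n}$ of $F$-crossings from $V$ to $W$ over $X_1\otimes\dots\otimes X_n$. The differential is $\delta=\sum_{i=0}^{n+1}(-1)^i\partial_i$, where
$$
(\partial_if)_{X_1,\dots,X_{n+1}}=
\begin{cases}
\sigma_{X_1}*f_{X_2,\dots,X_{n+1}}, & i=0,\\
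f_{X_1,\dots,X_i\otimes X_{i+1},\dots,X_{n+1}}, & 1\le i\le n,\\
f_{X_1,\dots,X_n}*\rho_{X_{n+1}}, & i=n+1.
\end{cases}
$$
This is the complex of [GHS, FGS]. In [FGS] the source of a cochain is written $V\otimes FX_1\otimes\dots\otimes FX_n$, and precomposition with the iterated $\theta$ converts our notation to theirs. By definition,
$$H^0_{\rm DY}(F;\mathsf V,\mathsf W)=\operatorname{Hom}_{\mathcal Z(F)}(\mathsf V,\mathsf W),\qquad H^\bullet_{\rm DY}(F)=H^\bullet_{\rm DY}(F;\mathbf 1,\mathbf 1).$$

**Applying $F$.** For a morphism $a:V\otimes X\to Y\otimes U$ in $\mathcal C$, put
$$a^F=\theta_{Y,U}^{-1}\,F(a)\,\theta_{V,X}:\ FV\otimes FX\to FY\otimes FU.$$
For composable crossings $a,b$ in $\mathcal C$ we have
$$(a*b)^F=a^F*b^F.\tag{1}$$
Indeed, $F(a*b)=F(1\otimes b)F(a\otimes 1)$. Use $\theta$ to identify $F$ of a triple product with the product of the three images; the two ways of doing so agree. By naturality of $\theta$, this turns $F(a\otimes1)$ into $a^F\otimes 1$ and $F(1\otimes b)$ into $1\otimes b^F$, which is (1).

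By (1), the rule $\widetilde F(V,\sigma)=(FV,\sigma^F)$ defines a functor $\widetilde F:\mathcal Z(\mathcal C)\to\mathcal Z(F)$.

Call a morphism $h:FA\to W$ *universal* if $u\mapsto h\,F(u)$ is a bijection $\operatorname{Hom}(U,A)\to\operatorname{Hom}(FU,W)$ for every $U\in\mathcal C$. If $F$ has a right adjoint $R$, then the counit $FRW\to W$ is universal.

**Theorem.** *Let $\mathcal C$ be rigid, let $\mathsf W=(W,\rho)\in\mathcal Z(F)$, and let $h:FA\to W$ be universal.*

**(a)** *There is a unique half-braiding $\lambda$ on $A$ such that $h$ is a morphism $\widetilde F(A,\lambda)\to\mathsf W$ in $\mathcal Z(F)$.*

**(b)** *Put $\mathsf A=(A,\lambda)$. For every $\mathsf V\in\mathcal Z(\mathcal C)$, the map*
$$C^\bullet_{\rm DY}(\mathrm{Id}_{\mathcal C};\mathsf V,\mathsf A)\longrightarrow C^\bullet_{\rm DY}(F;\widetilde F\mathsf V,\mathsf W),\qquad f\longmapsto(1\otimes h)\,f^F,$$
*is an isomorphism of complexes.*

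**(c)** *If $F$ has a right adjoint $R$, take $h$ to be the counit. Then $\widetilde R\mathsf W=(RW,\lambda)$ and $\widetilde Rg=Rg$ define a right adjoint of $\widetilde F$, with the same counit.*

The adjunction theorem, with arbitrary coefficients, follows by taking cohomology in (b).

## 3. Proof

For $V,X,Y\in\mathcal C$, define a linear map
$$\Phi:\operatorname{Hom}(V\otimes X,\,Y\otimes A)\to\operatorname{Hom}(FV\otimes FX,\,FY\otimes W),\qquad\Phi(a)=(1\otimes h)\,a^F.$$

### Step 1. The map $\Phi$ is bijective

Put $U=V\otimes X$. Since $\theta_{V,X}$ is invertible, it suffices to show that
$$\varphi(a)=(1\otimes h)\,\theta_{Y,A}^{-1}\,F(a)$$
defines a bijection. A monoidal functor preserves duals, so $F(Y^\vee)$ is a left dual of $FY$, with evaluation $e=F(\mathrm{ev})\,\theta_{Y^\vee,Y}$. Consider the square
$$
\begin{array}{ccc}
\operatorname{Hom}(U,\,Y\otimes A)&\xrightarrow{\qquad\varphi\qquad}&\operatorname{Hom}(FU,\,FY\otimes W)\\[2pt]
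\big\downarrow&&\big\downarrow\\[2pt]
\operatorname{Hom}(Y^\vee\otimes U,\,A)&\xrightarrow{\ u\,\mapsto\, hF(u)\theta\ }&\operatorname{Hom}(F(Y^\vee)\otimes FU,\,W).
\end{array}
$$
The vertical maps are the duality bijections $a\mapsto(\mathrm{ev}\otimes1)(1\otimes a)$ and $b\mapsto(e\otimes 1)(1\otimes b)$. The bottom map is bijective because $h$ is universal. The square commutes by naturality and associativity of $\theta$:
$$
\begin{aligned}
h\,F(\mathrm{ev}\otimes1)\,F(1\otimes a)\,\theta_{Y^\vee,U}
&=h\,F(\mathrm{ev}\otimes1)\,\theta_{Y^\vee,Y\otimes A}\,(1\otimes F(a))\\
&=h\,(e\otimes1)\,\bigl(1\otimes\theta_{Y,A}^{-1}F(a)\bigr)\\
&=(e\otimes1)(1\otimes\varphi(a)).
\end{aligned}
$$
Hence $\varphi$ and $\Phi$ are bijective.

The map $\Phi$ is also natural in $X$ and $Y$. For $x:X\to X'$, it therefore turns the equation $(x\otimes1)\,a=a'\,(1\otimes x)$ into the equivalent equation $(Fx\otimes1)\,\Phi(a)=\Phi(a')\,(1\otimes Fx)$. Thus **a family of crossings is natural if and only if its image under $\Phi$ is natural.**

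### Step 2. The half-braiding

The condition on $h$ in (a) says exactly that
$$\Phi(\lambda_X)=\rho_X\,(h\otimes1)\qquad\text{for all }X.\tag{2}$$
By Step 1, there is a unique family $\lambda_X:A\otimes X\to X\otimes A$ satisfying (2), and it is natural.

The rest of the proof rests on two identities. For composable crossings $a,b$ in $\mathcal C$, with $b$ ending at $A$, composing (1) with $1\otimes h$ gives
$$\Phi(a*b)=a^F*\Phi(b).\tag{3}$$
Now let $a$ end at $A$, and take $b=\lambda_Y$. By (2),
$$(1\otimes\Phi(\lambda_Y))(a^F\otimes1)=(1\otimes\rho_Y)(1\otimes h\otimes1)(a^F\otimes1)=(1\otimes\rho_Y)(\Phi(a)\otimes 1).$$
So (3) becomes
$$\Phi(a*\lambda_Y)=\Phi(a)*\rho_Y.\tag{4}$$

Taking $a=\lambda_X$ in (4) gives
$$\Phi(\lambda_X*\lambda_Y)=\Phi(\lambda_X)*\rho_Y=(\rho_X*\rho_Y)(h\otimes1)=\Phi(\lambda_{X\otimes Y}).$$
Also $\Phi(\lambda_{\mathbf 1})=h=\Phi(1_A)$. Since $\Phi$ is injective,
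$$\lambda_{X\otimes Y}=\lambda_X*\lambda_Y,\qquad\lambda_{\mathbf 1}=1_A.$$

Invertibility is now automatic. Naturality of $\lambda$ with respect to $\mathrm{coev}$ and $\mathrm{ev}$ gives
$$(\lambda_X*\lambda_{X^\vee})(1_A\otimes\mathrm{coev})=\mathrm{coev}\otimes1_A,\qquad(\mathrm{ev}\otimes1_A)(\lambda_{X^\vee}*\lambda_X)=1_A\otimes\mathrm{ev}.$$
Put
$$\mu=(\mathrm{ev}\otimes1_A\otimes1)(1\otimes\lambda_X\otimes1)(1\otimes1_A\otimes\mathrm{coev}):\ X^\vee\otimes A\to A\otimes X^\vee.$$
These two equations and the zigzag identity give, respectively,
$$
\begin{aligned}
\lambda_{X^\vee}\,\mu&=(\mathrm{ev}\otimes1\otimes1_A)(1\otimes\mathrm{coev}\otimes1_A)=1,\\
\mu\,\lambda_{X^\vee}&=(1_A\otimes\mathrm{ev}\otimes1)(1_A\otimes1\otimes\mathrm{coev})=1.
\end{aligned}
$$
Every object is a left dual of its right dual, so $\lambda$ is invertible. This proves (a).

### Step 3. The complexes

Let $\mathsf V=(V,\sigma)$. The map in (b) applies $\Phi$ to each component, so by Step 1 it is bijective in every degree. It commutes with $\partial_1,\dots,\partial_n$, which only substitute $X_i\otimes X_{i+1}$ for a variable. It commutes with $\partial_0$ and $\partial_{n+1}$ by (3) and (4):
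$$\Phi(\sigma*f)=\sigma^F*\Phi(f),\qquad\Phi(f*\lambda)=\Phi(f)*\rho.$$
This proves (b).

On $H^0$, part (b) says that $u\mapsto h\,F(u)$ is a bijection
$$\operatorname{Hom}_{\mathcal Z(\mathcal C)}(\mathsf V,\mathsf A)\to\operatorname{Hom}_{\mathcal Z(F)}(\widetilde F\mathsf V,\mathsf W).$$
In the setting of (c), the counits $h_W$ are therefore universal for $\widetilde F$, so they define a right adjoint. This adjoint sends $g:\mathsf W\to\mathsf W'$ to the unique $u$ with $h_{W'}F(u)=g\,h_W$, which is $Rg$. This proves (c). ∎

**Agreement with [FGS].** Right adjoints are unique up to canonical isomorphism, so our coefficient is the one in [FGS]. In fact the two are equal: their lift also has underlying functor $R$ and counit $h$, so the uniqueness in (a) applies.

## 4. Complements

### 4.1 The coefficient for the tensor product functor

By (a), a candidate half-braiding on $RW$ is the correct one as soon as it is compatible with the counit. This gives a short proof of [FGS, Theorem 3(1)].

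Let $(\mathcal B,c)$ be a braided finite tensor category over a field. We work in the setting of [FGS, §4.3], where the source is the rigid category $\mathcal C=\mathcal B\boxtimes\mathcal B$. Let $P:\mathcal C\to\mathcal B$ be the right exact functor with $P(X\boxtimes Y)=X\otimes Y$ and monoidal structure $1\otimes c\otimes1$. Let $R$ be its right adjoint. The category $\mathcal C$ has the braiding
$$\beta_{X_1\boxtimes X_2,\,Y\boxtimes Z}=c_{X_1,Y}\boxtimes c^{-1}_{Z,X_2}.$$

**Corollary.** *We have $\widetilde R\mathbf 1\cong(\mathscr A,\beta_{\mathscr A,-})$, where $\mathscr A=\int^{X}X^\vee\boxtimes X$.*

*Proof.* For $M=X_1\boxtimes X_2$ and $N=Y\boxtimes Z$, the hexagon axioms give
$$
\begin{aligned}
(\beta_{M,N})^P&=(1\otimes c^{-1}_{Z,X_1}\otimes1)(c_{X_1,Y}\otimes c^{-1}_{Z,X_2})(1\otimes c_{X_2,Y}\otimes1)\\
&=(1_Y\otimes c^{-1}_{Z,PM})(c_{PM,Y}\otimes1_Z).
\end{aligned}
$$
The first and last expressions are natural in $M$. Every object of $\mathcal C$ is a quotient of some $X_1\boxtimes X_2$, and the functors involved are right exact. Hence these expressions agree for all $M$.

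Take $M=R\mathbf 1$, with counit $h:PM\to\mathbf 1$. Naturality of $c$ gives
$$(1\otimes h)\,(\beta_{M,N})^P=h\otimes1.$$
This extends to all $N$ by the same quotient argument. By (a), $\widetilde R\mathbf 1=(R\mathbf 1,\beta_{R\mathbf 1,-})$.

It remains to recall the standard isomorphism $R\mathbf 1\cong\mathscr A$. For projective $Y,Z$, the functor $\operatorname{Hom}(Y\boxtimes Z,-)$ is an exact functor between finite categories, so it preserves coends. The co-Yoneda lemma gives, naturally in $Y$ and $Z$,
$$
\begin{aligned}
\operatorname{Hom}(Y\boxtimes Z,\mathscr A)&\cong\int^X\operatorname{Hom}(Y,X^\vee)\otimes_k\operatorname{Hom}(Z,X)\cong\operatorname{Hom}(Y,Z^\vee)\\
&\cong\operatorname{Hom}(Y\otimes Z,\mathbf 1)\cong\operatorname{Hom}(Y\boxtimes Z,R\mathbf 1).
\end{aligned}
$$
Take $Y=Z$ to be a projective generator of $\mathcal B$. Then $Y\boxtimes Y$ is a projective generator of $\mathcal C$, and the composite is an isomorphism of modules over $\operatorname{End}(Y\boxtimes Y)=\operatorname{End}(Y)^{\otimes2}$. Hence $\mathscr A\cong R\mathbf 1$. ∎

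By naturality of $\beta$, the half-braiding $\beta_{\mathscr A,-}$ is the one called $\lambda^{(+),(-)}$ in [FGS].

### 4.2 The coefficients need not be dualizable

The proof takes duals only of the objects over which crossings lie, never of $V$ or $A$. So let $\mathcal C$ be arbitrary, and let $\iota:\mathcal C_0\hookrightarrow\mathcal C$ be a full rigid monoidal subcategory. Restricting $X$, $Y$ and the $X_i$ to $\mathcal C_0$, the same proof gives
$$C^\bullet_{\rm DY}(\iota;\mathsf V,\mathsf A)\cong C^\bullet_{\rm DY}(F\iota;\widetilde F\mathsf V,\mathsf W)$$
for $\mathsf V\in\mathcal Z(\iota)$, $\mathsf W\in\mathcal Z(F\iota)$ and any universal $h:FA\to W$.

For example, let $H$ be a Hopf algebra of any dimension over a field, with bijective antipode. Take $\mathcal C$ to be all $H$-comodules, $\mathcal C_0$ the finite-dimensional ones, and $F$ the forgetful functor. For $W=k$, the coefficient is $A=H$ and $h$ is the counit of $H$.

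### 4.3 Rigidity cannot be omitted

Let $\mathcal C$ be the category of finite-dimensional $\mathbb Z_{\ge0}$-graded vector spaces over a field $k$. Let $F:\mathcal C\to\mathrm{vect}_k$ take the degree-zero part. This functor is monoidal and has a right adjoint with $R(k)=\mathbf 1$.

Since $F\cong\operatorname{Hom}(\mathbf 1,-)$, we have $C^1_{\rm DY}(F)=k$, and $\delta(t)=t-t+t=t$. Thus $H^0_{\rm DY}(F)=k$ and $H^1_{\rm DY}(F)=0$.

No half-braiding $\lambda$ on $R(k)=\mathbf 1$ reproduces these groups. If $H^0_{\rm DY}(\mathrm{Id};\mathbf 1,(\mathbf 1,\lambda))\ne0$, then $\lambda$ is the identity, and the differential vanishes in degree $0$. The operator that multiplies the degree-$m$ part of each object by $m$ is then a nonzero $1$-cocycle, so $H^1\neq0$.
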